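\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d^c}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\title{Topological rigidity of compactifications of hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H\subset\PP^n$, $n\geq3$, be a smooth hypersurface of degree $d\geq2$, and let $Y$ be a smooth connected divisor in a compact K\"ahler manifold $X$. We prove that if $X\setminus Y$ is merely homeomorphic to $\PP^n\setminus H$, then $X\cong\PP^n$, provided that $d$ avoids an explicit set of $O_\varepsilon(n^\varepsilon)$ integers. In every degree $d\geq2$, the same conclusion follows from the homology and the Hodge--Deligne polynomial of the complement. For $d\geq3$ it also follows from the existence of proper holomorphic maps in both directions. For $d\geq2$ these results strengthen a theorem of Wang~\cite{Wang}, which assumes a biholomorphism. The proofs use no Floer theory.
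\end{abstract}

\section{Introduction}\label{sec:intro}

A compact K\"ahler manifold homeomorphic to $\PP^n$ is biholomorphic to $\PP^n$, by work of Hirzebruch--Kodaira~\cite{HK} and Yau~\cite{Yau} together with Novikov's invariance of rational Pontryagin classes. We ask whether this rigidity survives when a smooth divisor is deleted and only the open part is known.

Throughout the paper, $n\geq3$ and $H\subset\PP^n$ is a smooth hypersurface of degree $d\geq2$. We let $X$ be a connected compact K\"ahler manifold of dimension $n$, let $Y\subset X$ be a smooth connected divisor, and put
\[
U=X\setminus Y,\qquad U_0=\PP^n\setminus H,\qquad m_0=\frac{n(n+1)}2 .
\]
Call a degree $d\geq3$ \emph{exceptional for $n$} if $(n+1)m_0$ has a divisor $m\neq m_0$, of either sign, with $m\equiv m_0\pmod d$. The degree $2$ is never exceptional.

\begin{theorem}\label{thm:top}
Suppose that $d$ is not exceptional for $n$. If $U$ is homeomorphic to $U_0$, then $X\cong\PP^n$ and $Y$ has degree $d$.
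\end{theorem}

Exceptional degrees are rare. Each of them divides a nonzero integer $m-m_0$ of absolute value at most $(n+2)m_0$. The divisor bound, applied twice, shows that there are $O_\varepsilon(n^\varepsilon)$ of them for every $\varepsilon>0$. Thus the theorem covers all large degrees, and also a proportion tending to one of the Fano degrees $d\leq n$.

With some information beyond topology, no degree needs to be excluded. For a compact K\"ahler manifold $Z$, write $E(Z)=\sum(-1)^{p+q}h^{p,q}(Z)u^pv^q$. The Hodge--Deligne polynomial of $U$ is $E(U)=E(X)-E(Y)$.

\begin{theorem}\label{thm:all}
Each of the following conditions implies that $X\cong\PP^n$ and that $Y$ has degree $d$.
\begin{enumerate}
\item[(a)] $H_*(U;\Z)\cong H_*(U_0;\Z)$ and $E(U)=E(U_0)$.
\item[(b)] $d\geq3$, and there are proper holomorphic maps $U\to U_0$ and $U_0\to U$.
\end{enumerate}
\end{theorem}

Condition (a) holds, for instance, if $X$ is projective and $U\times\C^k\cong U_0\times\C^k$ as varieties. Symplectic homology gives no information from such an isomorphism, since it vanishes on a product with $\C$.

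Part (b) rests on a statement about arbitrary affine varieties. For a smooth connected affine variety $W$ of dimension $n$, let $P(W)$ be the image of $H^n_c(W;\Q)$ in the cohomology of a smooth projective compactification. This is the weight $n$ quotient of $H^n_c(W;\Q)$, and its Hodge structure is independent of the algebraic compactification~\cite{Deligne}.

\begin{theorem}\label{thm:proper}
Let $f:W\to W'$ be a proper holomorphic map between smooth connected affine varieties of dimension $n$. Then $f^*:H^n_c(W';\Q)\to H^n_c(W;\Q)$ descends to a morphism of Hodge structures $P(W')\to P(W)$.
\end{theorem}

Li--Zhou~\cite{LZ} proved that $\PP^n$ is the only K\"ahler compactification of $\C^n$ by a smooth divisor. Wang~\cite{Wang} extended this to projective pairs with $U$ biholomorphic to $U_0$. Both proofs use equivariant symplectic homology. For $n\geq3$, Wang's theorem is contained in Theorem~\ref{thm:top} when $d=2$ and in Theorem~\ref{thm:all}(b) when $d\geq3$. His arguments for $n\leq2$ are already topological.

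Our method is closer to that of Peternell~\cite{Pet} and Li--Peternell~\cite{LP}. They study Fujita's conjecture~\cite{Fujita}, which is the case $d=1$ of Theorem~\ref{thm:all}(a), and prove it for $n\not\equiv3\pmod4$. The idea of applying the Libgober--Wood identity~\cite{LW} to both a manifold and a divisor in it is theirs.

Our results fall short of the two main problems in this subject. We do not settle Fujita's conjecture, and we do not answer the question in~\cite{Wang} of whether a biholomorphism $U\cong U_0$ forces $(X,Y)\cong(\PP^n,H)$. We also do not know whether Theorem~\ref{thm:top} holds in the exceptional degrees.

\subsection{Outline of the argument}

Suppose that $U$ is homeomorphic to $U_0$. We first show that $X$ has the Betti numbers of $\PP^n$ and that $[Y]=dx$ for an integral class $x$. Write $c_1(X)=rx$ and $m=\int_Xc_{n-1}(X)\,x$. The Libgober--Wood identity gives $rm=(n+1)m_0$, and the Euler characteristic of $Y$ gives $m\equiv m_0\pmod d$. In a non-exceptional degree these force $r=n+1$, which characterizes projective space.

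For Theorem~\ref{thm:all} we apply the identity a second time, either to $Y$ or to the cyclic cover of $X$ branched along $Y$. This gives a quadratic equation for $r$. One root is $n+1$, and we rule out the other. In case (b), the Hodge numbers of the cyclic cover come from Theorem~\ref{thm:proper}.

Section~\ref{sec:topology} treats the topology of the pair and its cyclic cover. Section~\ref{sec:chern} contains the Chern number calculations. Section~\ref{sec:norm} proves Theorem~\ref{thm:proper}, and Section~\ref{sec:finish} proves Theorems~\ref{thm:top} and~\ref{thm:all}.

\subsection{Conventions}

Coefficients are rational when none are shown. For a connected complex manifold $W$ of dimension $n$, we denote by $\rho(W)$ the rank of the cup product pairing on $H^n_c(W)$. It is a homeomorphism invariant. The sign of $\dc$ is chosen so that $\dd\dc\varphi$ is a K\"ahler form when $\varphi$ is strictly plurisubharmonic.

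\section{Topology and the cyclic cover}\label{sec:topology}

Let $F$ be an equation of $H$. The affine hypersurface $V_0=\{F=1\}\subset\C^{n+1}$ is homotopy equivalent to a wedge of $n$-spheres~\cite{Milnor}. It is therefore the universal cover of $U_0$, with group $\Z/d$. It is the complement of a copy of $H$ in the smooth hypersurface $\tX_0=\{F=w^d\}\subset\PP^{n+1}$. By~\cite[Lemma~5.3]{Wang},
\begin{equation}\label{eq:e}
e:=\chi(H)=n+1+\frac{(1-d)^{n+1}-1}{d}\neq0 .
\end{equation}
The same formula shows that $\chi(U_0)=n+1-e$ is nonzero for $d\geq3$.

\begin{lemma}\label{lem:betti}
Let $D$ be a smooth connected divisor in a connected compact K\"ahler manifold $Z$ of dimension $n$. Put $W=Z\setminus D$, and suppose that $H^k(W)=0$ for $0<k<n$. Then $D$ is ample, and $H^*(Z)$ is the direct sum of $P(W)$ and the span of the powers of $[D]$. The cup product is nondegenerate on $P(W)$, so that $\dim P(W)=\rho(W)$ and
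\begin{equation}\label{eq:chiD}
\chi(D)=n+1+(-1)^n\rho(W)-\chi(W).
\end{equation}
\end{lemma}

\begin{proof}
The Gysin map $H^{k-2}(D)\to H^k(Z)$ is onto for $0<k<n$. Hence $H^1(Z)=0$ and $H^2(Z)=\Q[D]$. A K\"ahler class is thus a real multiple of $[D]$, and the multiple is positive because $D$ has positive volume. So $D$ is ample and $W$ is affine. Weak Lefschetz now gives $H^k(Z)=[D]\cup H^{k-2}(Z)$ for $0<k<n$. By the Lefschetz decomposition, $H^*(Z)$ is the direct sum of the span of the powers of $[D]$ and the primitive part of $H^n(Z)$.

The space $P(W)$ is the kernel of $H^n(Z)\to H^n(D)$. The Gysin map $H^n(D)\to H^{n+2}(Z)$ is an isomorphism, being dual to restriction in degree $n-2$. Hence $P(W)$ is the primitive part, on which the cup product is nondegenerate. Formula~\eqref{eq:chiD} follows from $\chi(Z)=\chi(W)+\chi(D)$.
\end{proof}

In particular $\rho(U_0)=0$. We will also use the exact sequence
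\begin{equation}\label{eq:H1}
H_2(X;\Z)\xrightarrow{\ \cdot Y\ }\Z\longrightarrow H_1(U;\Z)\longrightarrow H_1(X;\Z)\longrightarrow0,
\end{equation}
which comes from the pair $(X,U)$ and the Thom isomorphism.

\begin{lemma}\label{lem:cover}
Suppose that $\pi_1(U)$ has order $d$, and let $V$ be the universal cover of $U$. Suppose that the Betti numbers and the invariant $\rho$ agree for $U$ and $U_0$, and also for $V$ and $V_0$. Then:
\begin{enumerate}
\item $X$ has the Betti numbers of $\PP^n$, and $\chi(Y)=e$;
\item $H^2(X;\Z)=\Z x$ with $x$ ample and $[Y]=dx$;
\item $V=\tX\setminus\tY$, where $\tX$ is a projective manifold and $\tX\to X$ is a cyclic cover of degree $d$, totally ramified along a divisor $\tY\cong Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:betti} gives the first assertion and the ampleness of $Y$.

The finite cover $V\to U$ extends to a finite morphism $\tX\to X$ with $\tX$ normal and projective. Since $Y$ is smooth, this morphism has the local form $(z,w)\mapsto(z,w^a)$ over $Y$, where $a$ is the order of a meridian of $Y$ in $\pi_1(U)$. Thus $\tX$ is smooth, and the reduced preimage $\tY$ of $Y$ is an unramified cover of $Y$ of degree $d/a$. The divisor $\tY$ is ample, hence connected.

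Apply~\eqref{eq:chiD} to $V$ and to $V_0$. We obtain $\chi(\tY)=e=\chi(Y)$. Since $e\neq0$, it follows that $a=d$. So the meridian generates $\pi_1(U)$, which proves the third assertion. It also shows that $X$ is simply connected, so $H^2(X;\Z)$ is infinite cyclic. The second assertion now follows from~\eqref{eq:H1}.
\end{proof}

\section{Chern numbers and the index}\label{sec:chern}

\subsection{Three known results}

For a compact K\"ahler manifold $Z$ of dimension $k$, the identity of Libgober--Wood~\cite{LW} reads
\[
\sum_{p,q}(-1)^{p+q}\binom p2h^{p,q}(Z)=\frac{k(3k-5)}{24}\,\chi(Z)+\frac1{12}\,c_1c_{k-1}[Z].
\]
Thus the Hodge numbers determine $c_1c_{k-1}[Z]$.

Suppose that $c_1(Z)=rx$ with $x$ an ample integral class and $r$ a positive integer. By Kobayashi--Ochiai~\cite{KO}, one has $r\leq k+1$. If $r=k+1$ then $Z\cong\PP^k$, and if $r=k$ then $Z$ is a smooth quadric. In both cases $x$ is the hyperplane class.

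Finally, a smooth threefold with ample canonical bundle has $\chi(\mathcal O)=c_1c_2/24<0$, by Yau's inequality~\cite{Yau}.

\subsection{A congruence and two quadratic equations}

In this subsection, assume that $X$ has the Betti numbers of $\PP^n$ and that $\chi(Y)=e$. Put $x=[Y]/d\in H^2(X;\Q)$, and define rational numbers $r,m,s$ by
\[
c_1(X)=rx,\qquad m=\int_Xc_{n-1}(X)\,x,\qquad s=\int_Yc_{n-2}(Y)\,x .
\]
For $(\PP^n,H)$ one has $r=n+1$ and $m=m_0$. Since $X$ is K\"ahler, it has the Hodge numbers of $\PP^n$. The Libgober--Wood identity and the relation $c(X)|_Y=c(Y)(1+dx)$ give
\begin{equation}\label{eq:rm}
rm=(n+1)m_0,\qquad s=m-\frac ed .
\end{equation}
In particular $r\neq0$.

\begin{lemma}\label{lem:cong}
If $x$ is an integral class, then $m\equiv m_0\pmod d$.
\end{lemma}

\begin{proof}
The Euler characteristic of $Y$ is
\[
e=\int_X\frac{dx}{1+dx}\,c(X)=\sum_{k=1}^n(-1)^{k-1}d^k\int_Xc_{n-k}(X)\,x^k .
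\]
All the integrals in the sum are integers, so $m\equiv e/d\pmod d$. The same calculation on $\PP^n$ gives $m_0\equiv e/d\pmod d$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Put $t=dm_0/e$.
\begin{enumerate}
\item If $Y$ has the Hodge numbers of $H$, then $r=n+1$ or $r=dt$.
\item Let $\tX\to X$ be a cover as in Lemma~\ref{lem:cover}(3). If $\tX$ has the Hodge numbers of $\tX_0$, then $r=n+1$ or $r=-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=(n+1)m_0$. By adjunction and~\eqref{eq:rm},
\[
c_1c_{n-2}[Y]=(r-d)s=\kappa+e-\Bigl(\frac{er}{d}+\frac{d\kappa}{r}\Bigr).
\]
In the first case the left side equals $c_1c_{n-2}[H]$. So the bracket takes the same value at $r$ as at $n+1$. This means that $r=n+1$ or $r(n+1)=d^2\kappa/e$.

In the second case $x$ pulls back to $[\tY]$, and the ramification formula gives $c_1(\tX)=(r-d+1)[\tY]$. The normal bundle of $\tY\cong Y$ has class $x|_Y$, so $\int_{\tY}c_{n-1}(\tX)=e+s$. Therefore
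\[
c_1c_{n-1}[\tX]=(r-d+1)(e+s)=\kappa-\frac{(d-1)^2e}{d}+(d-1)\Bigl(\frac{er}{d}-\frac{\kappa}{r}\Bigr).
\]
The last bracket again takes the same value at $r$ as at $n+1$. Hence $r=n+1$ or $r(n+1)=-d\kappa/e$.
\end{proof}

For $d=1$ the root $dt$ would be $(n+1)/2$, which is the case left open in~\cite{LP}. For $d\geq3$ the rapid growth of $e$ makes this root manageable.

\subsection{The second root}

\begin{lemma}\label{lem:list}
If $d=2$, then $dt>n+1$. If $d\geq3$, then $dt$ is an integer only when
\[
(n,d,dt)\in\{(3,3,6),\ (3,4,4),\ (3,6,2),\ (4,3,-15),\ (5,3,5),\ (8,3,-2)\}.
\]
\end{lemma}

\begin{proof}
For $d=2$ one has $e\in\{n,n+1\}$, so $dt=4m_0/e\geq2n$.

Let $d\geq3$. By~\eqref{eq:e}, we have $0<|dt|<1$ whenever
\[
(d-1)^{n+1}>d^3m_0+(n+1)d .
\]
This inequality persists when $d$ increases, as one sees on dividing by $d^3$. It also persists when $n$ increases by one, since the left side at least doubles and the right side grows by a factor of at most $5/3$. It holds for $(n,d)=(3,10),(4,6),(5,5),(6,4),(10,3)$. The remaining values of $dt$ are as follows:
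\[
\begin{array}{l|l}
n=3,\ d=3,\dots,9&6,\ \ 4,\ \ 30/11,\ \ 2,\ \ 14/9,\ \ 24/19,\ \ 18/17\\[2pt]
n=4,\ d=3,4,5&-15,\ \ -20/7,\ \ -5/4\\[2pt]
n=5,\ d=3,4&5,\ \ 60/47\\[2pt]
n=6,\dots,9,\ d=3&-21/4,\ \ 84/31,\ \ -2,\ \ 15/13
\end{array}
\]
The integers among them are the six listed.
\end{proof}

\section{An extremal description of the Hodge decomposition}\label{sec:norm}

Let $W$ be a smooth connected affine variety of dimension $n$. We describe the Hodge decomposition of $P(W)$ using only the complex manifold $W$. The model is the classical relation between extremal length and harmonic differentials on a Riemann surface~\cite{Accola}.

For $\gamma\in H^n_c(W;\C)$ and $p+q=n$, define
\[
N_{p,q}(\gamma)=\inf_{\varphi,\alpha}\ \int_W|\alpha^{p,q}|^2_\omega\,\frac{\omega^n}{n!},\qquad\omega=\dd\dc\varphi .
\]
Here $\varphi$ runs over the smooth strictly plurisubharmonic functions on $W$, and $\alpha$ runs over the compactly supported closed forms representing $\gamma$.

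\subsection{Extension of metrics}

Embed $W$ in an affine space, take its projective closure, and resolve the singularities by blow-ups with centers at infinity. This gives a smooth projective compactification $Z$ carrying an ample effective divisor $A$ with support $Z\setminus W$. Indeed, one takes a large multiple of the pulled-back hyperplane at infinity and subtracts a suitable exceptional divisor.

Give $\mathcal O_Z(A)$ a positively curved metric, and put $\psi=-\log\|s_A\|^2$ for its canonical section $s_A$. Then $\psi$ is an exhaustion of $W$, and $\dd\dc\psi$ extends to a K\"ahler form $\omega_0$ on $Z$. The following patching argument is standard.

\begin{lemma}\label{lem:extend}
Let $\varphi$ be a smooth strictly plurisubharmonic function on $W$, and let $K\subset W$ be compact. There is a K\"ahler form on $Z$ that equals $\dd\dc\varphi$ near $K$ and whose class is a positive multiple of $[\omega_0]$.
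\end{lemma}

\begin{proof}
Choose $b$ with $K\subset\{\psi<b\}$. Choose a smooth convex function $\lambda$ that vanishes on $(-\infty,b]$ and has derivative one on $[b+1,\infty)$. Let $\eta\in C_c^\infty(W)$ equal one on $\{\psi\leq b+2\}$, and put
\[
\varphi_1=\eta\varphi+C\lambda(\psi).
\]
For any $C>0$, this function is strictly plurisubharmonic on $\{\psi<b+2\}$. On $\{\psi>b+1\}$ one has $\dd\dc\varphi_1=\dd\dc(\eta\varphi)+C\omega_0$, which is positive for large $C$. The function $\varphi_1-C\psi$ is constant near $Z\setminus W$. Hence $\dd\dc\varphi_1$ extends to a K\"ahler form in the class $C[\omega_0]$.
\end{proof}

\subsection{The value of the infimum}

For $\gamma\in H_c^n(W;\C)$, let $\gamma^{p,q}$ be the Hodge components of its image in $H^n(Z;\C)$.

\begin{proposition}\label{prop:norm}
One has $N_{p,q}(\gamma)=\bigl|\int_Z\gamma^{p,q}\cup\overline{\gamma^{p,q}}\bigr|$. This number vanishes if and only if $\gamma^{p,q}=0$.
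\end{proposition}

\begin{proof}
Call the right side $Q$. Let $\alpha$ be a compactly supported representative of $\gamma$, extended by zero to $Z$. Since $\omega_0\wedge\alpha=\dd(\dc\psi\wedge\alpha)$, its class in $H^n(Z;\C)$ is primitive.

Consider any K\"ahler form on $Z$ whose class is a multiple of $[\omega_0]$, and let $h$ be the harmonic part of $\alpha$. The forms $h^{p,q}$ are pointwise primitive of degree $n$. The Hodge star acts on each of them by a constant of modulus one, so
\[
\|h^{p,q}\|_{L^2}^2=Q .
\]
This proves that $Q=0$ exactly when $\gamma^{p,q}=0$. Harmonic projection is orthogonal and commutes with the decomposition into types. Hence $\|\alpha^{p,q}\|_{L^2}^2\geq Q$. Applying Lemma~\ref{lem:extend} with $K$ the support of $\alpha$, we obtain $N_{p,q}(\gamma)\geq Q$.

For the reverse inequality use the metric $\omega_0$, and write $\alpha=h+\dd\beta$ with $\beta$ smooth on $Z$. Let $\theta$ be a smooth function equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$, and put $\theta_j=\theta(\psi/j)$. For a regular value $T$ of $\psi$, Stokes' theorem gives
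\[
\int_{\{\psi\leq T\}}\dd\psi\wedge\dc\psi\wedge\omega_0^{n-1}
=\int_{\{\psi\leq T\}}(T-\psi)\,\omega_0^n=O(T).
\]
Therefore $\|\dd\theta_j\|_{L^2}^2=O(1/j)$. The forms $\alpha-\dd(\theta_j\beta)$ have compact support in $W$ and represent $\gamma$. Since $\beta$ and $\dd\beta$ are bounded, they converge to $h$ in $L^2$. Hence $N_{p,q}(\gamma)\leq Q$.
\end{proof}

\subsection{Proper maps}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The fibers of $f$ are compact analytic subsets of a Stein manifold, so $f$ is finite. Let $k$ be its degree. Take $\gamma\in H^n_c(W';\C)$, a compactly supported representative $\alpha$, and a K\"ahler form $\omega'=\dd\dc\varphi'$ on $W'$.

For $\varepsilon>0$, the form $\omega_\varepsilon=\dd\dc(\varphi'\circ f+\varepsilon\psi)$ is K\"ahler on $W$ and dominates $f^*\omega'$. So the differential of $f$ has norm at most one, and
\[
\int_W|f^*\alpha^{p,q}|^2_{\omega_\varepsilon}\,\omega_\varepsilon^n
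\ \leq\ \int_W\bigl(|\alpha^{p,q}|^2_{\omega'}\circ f\bigr)\,\omega_\varepsilon^n .
\]
The integrands have compact support. As $\varepsilon\to0$, the right side tends to $k\int_{W'}|\alpha^{p,q}|_{\omega'}^2\,\omega'^n$. Since $f^*$ preserves types, this proves
\[
N_{p,q}(f^*\gamma)\leq k\,N_{p,q}(\gamma).
\]
By Proposition~\ref{prop:norm}, if $\gamma^{p,q}=0$ then $(f^*\gamma)^{p,q}=0$. Applying this to all types shows that $f^*$ descends to a map $P(W')\to P(W)$. Applying it to all types but one shows that this map preserves each Hodge summand.
\end{proof}

\section{Proof of the main theorems}\label{sec:finish}

In each case it suffices to show that $x=[Y]/d$ is an integral class and that $r=n+1$. The theorem of Kobayashi--Ochiai then gives $X\cong\PP^n$ with $x$ the hyperplane class.

\subsection{Homology and Hodge numbers}

We prove Theorem~\ref{thm:all}(a). Serre duality on $X$ and on $Y$ gives
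\[
E(U)(u,v)-(uv)^nE(U)(u^{-1},v^{-1})=(uv-1)\,E(Y)(u,v).
\]
So $E(U)$ determines $E(Y)$, and hence $E(X)$. Thus $X$ and $Y$ have the Hodge numbers of $\PP^n$ and $H$. The divisor $Y$ is ample by Lemma~\ref{lem:betti}.

By~\eqref{eq:H1}, the order $l$ of $H_1(X;\Z)$ divides $d$, and $lx$ generates $H^2(X;\Z)$ modulo torsion. Therefore $r$ is an integer divisible by $l$. If $r>0$, then $X$ is Fano and so simply connected. In that case $l=1$, the class $x$ is integral, and $r\leq n+1$.

Suppose that $r\neq n+1$. Then $r=dt$ by Lemma~\ref{lem:quadratic}, and Lemma~\ref{lem:list} leaves four cases.

\medskip\noindent\emph{The case $(n,d,r)=(3,6,2)$.} Here $c_1^2[Y]=96\int_Xx^3\geq96$, whereas $c_1^2[H]=24$. This is impossible, because the Hodge numbers of a surface determine $c_1^2$.

\medskip\noindent\emph{The case $(n,d,r)=(4,3,-15)$.} The threefold $Y$ has ample canonical bundle, so $\chi(\mathcal O_Y)<0$. But $\chi(\mathcal O_Y)=\chi(\mathcal O_H)=1$.

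\medskip\noindent\emph{The case $(n,d,r)=(5,3,5)$.} Here $X$ is a quadric, with $\int_Xx^5=2$ and
\[
c(X)=1+5x+11x^2+13x^3+9x^4+3x^5 .
\]
The formula in the proof of Lemma~\ref{lem:cong} gives $\chi(Y)=2(27-117+297-405+243)=90$, whereas $e=27$.

\medskip\noindent\emph{The case $(n,d,r)=(8,3,-2)$.} Since $l$ divides both $3$ and $2$, we have $l=1$. Thus $H^2(X;\Z)=\Z x$ and $w_2(X)=0$.

The manifold $U_0$ has a $7$-connected cover of odd degree, so $H^k(U;\F_2)\cong H^k(U_0;\F_2)=0$ for $0<k<8$. Let $y$ be the reduction of $[Y]$ modulo two. By the Gysin sequence and weak Lefschetz, the map
\[
y\,\cup:H^{k-2}(X;\F_2)\longrightarrow H^k(X;\F_2)
\]
is surjective for $0<k<8$ and injective for $2\leq k\leq8$. With Poincar\'e duality, this shows that $X$ has the mod two Betti numbers of $\PP^8$ outside degree $8$, and that $y^4\neq0$. Since $\chi(X)=9$, the class $y^4$ spans $H^8(X;\F_2)$. Duality then gives $y^8\neq0$. By Wu's formula, $w_2(X)\,y^7=\mathrm{Sq}^2(y^7)=y^8\neq0$, a contradiction.

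\medskip
Hence $r=n+1$, and part (a) is proved.

\subsection{Homeomorphisms}

We prove Theorem~\ref{thm:top}. A homeomorphism $U\to U_0$ lifts to the universal covers, so Lemma~\ref{lem:cover} applies. Thus $H^2(X;\Z)=\Z x$, and $r$ and $m$ are integers.

Let $d\geq3$. By~\eqref{eq:rm}, the integer $m$ divides $(n+1)m_0$. By Lemma~\ref{lem:cong}, it is congruent to $m_0$ modulo $d$. Since $d$ is not exceptional, $m=m_0$, and therefore $r=n+1$.

Let $d=2$. By weak Lefschetz, $H^*(Y)$ is spanned by the powers of $x$ and the primitive middle cohomology. The equality $\chi(Y)=\chi(H)$ shows that the primitive part has the same dimension as for the quadric $H$, namely zero or one. A rational Hodge structure of rank one has type $(p,p)$. Hence $Y$ has the Hodge numbers of $H$, and Theorem~\ref{thm:all}(a) applies.

\subsection{Proper holomorphic maps}

We prove Theorem~\ref{thm:all}(b). Consider a proper holomorphic map between connected complex manifolds of dimension $n$, with Stein source. It is finite, of some degree $k\geq1$. The image of the fundamental group has finite index, and pull-back multiplies the Poincar\'e pairings by $k$. So the Betti numbers and the invariant $\rho$ of the target are at most those of the source.

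Apply this to $U_0\to U$. We find that $\pi_1(U)$ is finite and that $H^j(U)=0$ for $0<j<n$. By Lemma~\ref{lem:betti}, $U$ is affine, so the same remarks apply to $U\to U_0$. Both maps lift to proper holomorphic maps between the universal covers $V$ and $V_0$. It follows that the Betti numbers and $\rho$ agree for $U$ and $U_0$, and also for $V$ and $V_0$. Since $\chi(U_0)\neq0$, the order of $\pi_1(U)$ is $\chi(V)/\chi(U)=d$. So Lemma~\ref{lem:cover} applies, and $H^2(X;\Z)=\Z x$.

By Theorem~\ref{thm:proper}, the map $V\to V_0$ induces a morphism of Hodge structures $P(V_0)\to P(V)$. It multiplies a nondegenerate form by a nonzero constant, so it is injective. Both spaces have dimension $\rho(V)$, so it is an isomorphism. By Lemma~\ref{lem:betti}, $\tX$ has the Hodge numbers of $\tX_0$.

Lemma~\ref{lem:quadratic} now gives $r=n+1$ or $r=-t$. In the second case $t$ is an integer, so Lemma~\ref{lem:list} gives
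\[
(n,d,r)\in\{(3,3,-2),\ (3,4,-1),\ (4,3,5)\}.
\]
In the first two cases $X$ would be a threefold with ample canonical bundle and $\chi(\mathcal O_X)=1$, which is impossible. In the third case $r=n+1$. This completes the proof.\hfill$\square$

\begin{thebibliography}{Wan26}

\bibitem[Acc60]{Accola}
R.~D.~M. Accola, \emph{Differentials and extremal length on Riemann surfaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{46} (1960), 540--543.

\bibitem[Del71]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 5--57.

\bibitem[Fuj80]{Fujita}
T.~Fujita, \emph{On topological characterizations of complex projective spaces and affine linear spaces}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{56} (1980), 231--234.

\bibitem[HK57]{HK}
F.~Hirzebruch and K.~Kodaira, \emph{On the complex projective spaces}, J. Math. Pures Appl. \textbf{36} (1957), 201--216.

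\bibitem[KO73]{KO}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[LP25]{LP}
P.~Li and T.~Peternell, \emph{Compactification of homology cells, Fujita's conjectures and the complex projective space}, arXiv:2502.01072.

\bibitem[LW90]{LW}
A.~S. Libgober and J.~W. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

\bibitem[LZ26]{LZ}
C.~Li and Z.~Zhou, \emph{K\"ahler compactification of $\C^n$ and Reeb dynamics}, Invent. Math. \textbf{243} (2026), 181--208.

\bibitem[Mil68]{Milnor}
J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud. 61, Princeton University Press, 1968.

\bibitem[Pet24]{Pet}
T.~Peternell, \emph{Compactifications of $\C^n$ and the complex projective space}, arXiv:2410.07207.

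\bibitem[Wan26]{Wang}
H.~Wang, \emph{Projective compactifications of hypersurface complements}, arXiv:2610.38376.

\bibitem[Yau77]{Yau}
S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\end{thebibliography}
\end{document}
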